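# Quantum State Certification under Entanglement Constraints: Optimal Non-Adaptive Rates and the Role of Shared Randomness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Checking that a source emits a prescribed quantum state is a basic task in device verification, and hardware limits how many copies can be measured together. In this paper, we study certification of a $d$-dimensional state to trace-norm accuracy $\varepsilon$ by non-adaptive measurements, each acting on at most $t$ copies.

Without shared randomness, we show that the number of copies required is of order $d/\varepsilon^2+d^2/(\varepsilon^2(\sqrt t+t\varepsilon^2))$ for all $d$, all $t$ and all $\varepsilon$ below a universal constant. With shared randomness, it is $d/\varepsilon^2+d^2/(\varepsilon^2(\sqrt d+\sqrt t+t\varepsilon^2))$ up to one factor of $\log d$. This closes a polynomial gap left by Wadhwa and Chen, and shows that at high precision, joint measurements on up to $d^{0.99}$ copies do no better than single-copy measurements. The lower bounds combine a factorization from federated testing with a new bound on the Frobenius norm of the Fisher information of an arbitrary joint measurement.

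## 1. Introduction

State certification is the quantum version of goodness-of-fit testing. Given copies of an unknown state $\rho$, one must decide whether it equals a known state $\sigma$ or is far from it. If all copies can be measured together, $\Theta(d/\varepsilon^2)$ copies are necessary and sufficient [2, 15]. Such a measurement is rarely feasible, so it is natural to ask what can be achieved with at most $t$ copies at a time.

This question has the structure of a federated testing problem. Each batch of copies acts as a server, and its measurement outcome is the transcript. Cai, Chakraborty and Vuursteen [5] analyze federated testing under differential privacy by splitting the evidence in the transcripts into two factors. One depends on their Fisher information, and the other collects the local Bayes factors. We carry this idea over to quantum measurements, where the loss of information comes from non-commutativity.

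### 1.1. One-shot testing with $t$-copy measurements

**Definition 1.** A *one-shot $t$-copy protocol* divides $n$ copies of $\rho$ into batches of sizes $t_1,\dots,t_m\le t$. It applies a positive operator-valued measure (POVM) $M_j$ to batch $j$ and computes a test $T\in\{0,1\}$ from the outcomes $Y_1,\dots,Y_m$.

In a *local randomness* (LR) protocol, the sizes and the POVMs are fixed in advance. In a *shared randomness* (SHR) protocol, the sizes, the POVMs and the test may depend on a random seed $U$ that is independent of $\rho$.

Outcome spaces are arbitrary. Independent random choices within the batches can therefore be recorded in the outcomes, and are covered by the LR class.

### 1.2. Problem formulation

Given a state $\sigma$ on $\mathbb C^d$, we test
$$H_0:\rho=\sigma\qquad\text{against}\qquad H_1:\|\rho-\sigma\|_1\ge\varepsilon .$$
The risk of a protocol is
$$\mathcal R=\mathbb P_\sigma(T=1)+\sup_{\rho\in H_1}\mathbb P_\rho(T=0).$$
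Let $n_{\rm LR}$ and $n_{\rm SHR}$ be the smallest $n$ such that, for every $\sigma$, the respective class contains a protocol with $\mathcal R\le1/3$. The case $\sigma=I/d$ is called *mixedness testing*.

### 1.3. Main results and our contribution

We show that the two problems are governed by
$$r_{\rm SHR}=\frac d{\varepsilon^2}+\frac{d^2}{\varepsilon^2(\sqrt d+\sqrt t+t\varepsilon^2)},\qquad r_{\rm LR}=\frac d{\varepsilon^2}+\frac{d^2}{\varepsilon^2(\sqrt t+t\varepsilon^2)}.\tag{1}$$

With shared randomness, the best previous lower bound at high precision was $d^{3/2}/(t^{1/4}\varepsilon^2)$ [20]. At $t=d$, this left the answer between $d^{5/4}/\varepsilon^2$ and $d^{3/2}/\varepsilon^2$. We prove that the larger value is correct up to a logarithm. More generally, we identify the rate up to a factor $\log d$ for all $t$, and up to constants for $t\le d^{1-a}$ with any fixed $a>0$.

With local randomness, we identify the rate up to constants throughout. The previous lower bound of order $d^2/(\sqrt t\,\varepsilon^2)$ required $\varepsilon\lesssim d^{-2}t^{-3/2}$, and so did not reach the transition at $t=\varepsilon^{-4}$. We also remove the logarithmic factors from the known upper bound for general $\sigma$.

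The main new tool is Theorem 5, a nearly sharp bound on the Frobenius norm of the Fisher information of any POVM on several copies. The bound obtained from the trace and the operator norm is polynomially weaker.

### 1.4. Related work

For $t=1$, the rate is $d^{3/2}/\varepsilon^2$ with shared randomness [4, 8] and $d^2/\varepsilon^2$ with fixed measurements [13]. Chen, Cotler, Huang and Li [6] proved a non-adaptive lower bound of order $d^{3/2}/(t\varepsilon^2)$ for moderate $t$.

The closest work is that of Wadhwa and Chen [20], who study the same protocol classes. For $t\le d^2$ they prove the following.

- Fixed measurements achieve $d^2/(\sqrt t\,\varepsilon^2)$ up to logarithms, and without logarithms for mixedness testing.
- Fixed measurements also achieve the folklore bound $d/\varepsilon^2+d^2/(t\varepsilon^4)$.
- With local randomness, order $d^2/(\sqrt t\,\varepsilon^2)$ copies are necessary if $\varepsilon\lesssim d^{-2}t^{-3/2}$.
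- With shared randomness, order $d^{3/2}/(t^{1/4}\varepsilon^2)$ copies are necessary if $\varepsilon\lesssim d^{-3/2}t^{-7/4}$.

Tomography with $t$-copy measurements is studied in [7, 11, 14, 16, 17]. We use the unbiased estimator of [17]. Bounds on the trace of the Fisher information drive the lower bounds of [11, 14], and Lemma 7(b) is a bound of that kind.

The plan of our lower bound is taken from [5], which builds on Szabó, Vuursteen and van Zanten [19]. This includes the two-factor decomposition and the choice of a Gaussian prior covariance against the protocol. Their Brascamp–Lieb argument needs Gaussian data, and we replace it by Gaussian interpolation in the parameter [18]. The link between shared randomness and the Frobenius norm, and between local randomness and the trace, goes back to Acharya, Canonne and Tyagi [1]. It was used for single-copy measurements in [13].

### 1.5. Organization of the paper

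Section 2 states the rates. Section 3 describes the tests, and Section 4 gives the lower bound with an outline of its proof. Section 5 discusses what remains. Complete proofs are in Supplements A and B.

### 1.6. Notation, definitions and assumptions

We write $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$ for the operator, Frobenius and trace norms. The Hermitian $d\times d$ matrices form a real Hilbert space $\mathbb H$ with $\langle A,B\rangle=\operatorname{Tr}AB$. Its traceless subspace $\mathbb H_0$ has dimension $D=d^2-1$. Operators on $\mathbb H$ are identified isometrically with tensors in $\mathbb H\otimes\mathbb H$.

The matrix $A^{(i)}$ is $A$ acting on copy $i$, and $\mathrm{SW}$ is the swap on $\mathbb C^d\otimes\mathbb C^d$. We put $L=\log(2d)$ and $\varepsilon_0=2^{-11}$. Constants in $\lesssim$ and $\asymp$ are universal unless stated otherwise.

## 2. Optimal testing rates under entanglement constraints

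**Theorem 1.** *For $d\ge2$, $t\ge1$ and $0<\varepsilon\le\varepsilon_0$,*
$$r_{\rm SHR}/L\;\lesssim\; n_{\rm SHR}\;\lesssim\; r_{\rm SHR}.$$
*Moreover, $n_{\rm SHR}\asymp r_{\rm SHR}$ in each of the following cases:*

1. *$t\le d^{1-a}$ for some $a>0$, with constants depending on $a$;*
2. *$t\varepsilon^2\ge L(\sqrt d+\sqrt t)$;*
3. *$t\ge\min(d^2,d/\varepsilon^2)$.*

**Theorem 2.** *For $d\ge2$, $t\ge1$ and $0<\varepsilon\le\varepsilon_0$, we have $n_{\rm LR}\asymp r_{\rm LR}$.*

In both theorems, the lower bound already holds for mixedness testing. Table 1 lists the dominant terms.

| Regime | Range of $t$ | Shared randomness | Local randomness |
|---|---|---|---|
| 1 | $t\le\min(d,\varepsilon^{-4})$ | $d^{3/2}/\varepsilon^2$ | $d^2/(\sqrt t\,\varepsilon^2)$ |
| 2 | $\varepsilon^{-4}\le t\le\sqrt d/\varepsilon^2$ | $d^{3/2}/\varepsilon^2$ | $d^2/(t\varepsilon^4)$ |
| 3 | $d\le t\le\min(d^2,\varepsilon^{-4})$ | $d^2/(\sqrt t\,\varepsilon^2)$ | $d^2/(\sqrt t\,\varepsilon^2)$ |
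| 4 | $\max(\varepsilon^{-4},\sqrt d/\varepsilon^2)\le t\le d/\varepsilon^2$ | $d^2/(t\varepsilon^4)$ | $d^2/(t\varepsilon^4)$ |
| 5 | $t\ge\min(d^2,d/\varepsilon^2)$ | $d/\varepsilon^2$ | $d/\varepsilon^2$ |

*Table 1. The rates in (1).*

The table shows that $n_{\rm SHR}$ equals, up to a logarithm, the smaller of $n_{\rm LR}$ and the single-copy rate. Shared randomness and entanglement are thus substitutes. In Regimes 1 and 2, a protocol with a shared seed gains essentially nothing from joint measurements. In Regimes 3 to 5, a protocol with joint measurements gains essentially nothing from the seed.

## 3. Optimal testing procedures

**Theorem 3.** *Let $d\ge2$, $t\ge1$ and $0<\varepsilon\le1$. For every $\sigma$, risk $1/3$ is attained by an LR protocol with $O(r_{\rm LR})$ copies and by an SHR protocol with $O(r_{\rm SHR})$ copies.*

Three procedures are needed. Throughout, $\delta=\rho-\sigma$.

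### 3.1. Testing procedure I: low-precision strategy

This is the batched form of the test of [2], recorded in [20]. Let $t\ge2$ and $k=\min(t,\lceil d/\varepsilon^2\rceil)$. Put
$$h=\mathrm{SW}-\sigma\otimes I-I\otimes\sigma+\operatorname{Tr}(\sigma^2)I .$$
On each batch of $k$ copies, measure the observable $\binom k2^{-1}\sum_{i<l}h^{(i,l)}$. Reject if the average outcome exceeds $\varepsilon^2/(2d)$.

**Lemma 1.** *Procedure I attains risk $1/3$ with $O(d/\varepsilon^2+d^2/(t\varepsilon^4))$ copies.*

### 3.2. Testing procedure II: high-precision strategy

We use the following result of Pelecanos, Spilecki and Wright [17, Theorems 1.3 and 1.4]. The bound on $\bar\ell$ is recalled in [16].

**Fact 1.** *For every $k$ there is a fixed POVM on $k$ copies whose Hermitian outcome $\hat\rho$ satisfies $\mathbb E\hat\rho=\rho$ and*
$$\mathbb E[\hat\rho\otimes\hat\rho]=\tfrac{k-1}k\,\rho\otimes\rho+\tfrac1k(\rho\otimes I+I\otimes\rho)\mathrm{SW}+\tfrac{\bar\ell}{k^2}\mathrm{SW}-\mathrm{Low}_\rho .$$
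*Here $\bar\ell\le2\sqrt k$, and $\mathrm{Low}_\rho$ is a positive combination of matrices $(P\otimes P)\mathrm{SW}$ with $P\succeq0$.*

For $B\in\mathbb H$, let $\mathcal L_B(A)=(BA+AB)/2$. Put $S=\sigma+I/d$, $\mathcal W=\mathcal L_S^{-1}$ and $k=\min(t,d^2)$. Split the batches into two groups of $N$ copies each, and let $\bar\rho_1,\bar\rho_2$ be the group averages of $\hat\rho$. Reject if
$$Z=\langle\bar\rho_1-\sigma,\ \mathcal W(\bar\rho_2-\sigma)\rangle>\varepsilon^2/4 .$$
Inner products of independent estimates are also used in [20]. The weight $\mathcal W$ is that of the Bures $\chi^2$-divergence [2], regularized by $I/d$. It is what removes the logarithms.

**Lemma 2.** *If $t\le\varepsilon^{-4}$, Procedure II attains risk $1/3$ with $O(d/\varepsilon^2+d^2/(\sqrt t\,\varepsilon^2))$ copies.*

### 3.3. Testing procedure III: shared randomness strategy

The last procedure measures single copies in shared Haar-random bases.

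**Lemma 3** (Chen, Li and O'Donnell [8]). *For every $\sigma$ and $r>0$, a non-adaptive single-copy protocol with shared randomness distinguishes $\rho=\sigma$ from $\|\rho-\sigma\|_2\ge r$ with risk $1/3$, using $O(\sqrt d/r^2)$ copies.*

Taking $r=\varepsilon/\sqrt d$ gives $O(d^{3/2}/\varepsilon^2)$ copies.

## 4. The minimax testing lower bound

Define
$$\Lambda(t)=\min\Big\{\sqrt d\,t^{1/4},\ \inf_{\beta\ge1}\big(\sqrt{tLe^\beta}+\sqrt d\,L/\beta\big)\Big\}.$$

**Theorem 4.** *There is a universal $c>0$ such that the following holds for $d\ge2$, $\varepsilon\le\varepsilon_0$ and $\sigma=I/d$. A one-shot $t$-copy protocol has risk at least $1/2$ in each of these cases:*

- *(a) $n\le c\,d/\varepsilon^2$;*
- *(b) it uses shared randomness and $n\le c\,d^2/(\varepsilon^2(\Lambda(t)+t\varepsilon^2))$;*
- *(c) it uses local randomness and $n\le c\,d^2/(\varepsilon^2(\sqrt t+t\varepsilon^2))$.*

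Part (a) is known [15] and comes out of the same argument. For a POVM on $k$ copies, let $F(\rho)$ be the Fisher information of its outcome along the directions in $\mathbb H_0$. Let $\mathcal S$ be the set of states with spectrum in $[\frac1{2d},\frac3{2d}]$. Part (b) rests on the next inequality.

**Theorem 5.** *For every POVM on $k$ copies, every $\rho\in\mathcal S$ and every $\beta\ge1$,*
$$\|F(\rho)\|_2\le kd\,\big(36\sqrt{kLe^\beta}+8\sqrt d\,L/\beta\big).$$

For $k\le d^2$ this is sharp up to logarithms. At $\rho=I/d$, measuring every copy in one basis gives $\|F\|_2=kd\sqrt{d-1}$. Fact 1 and the Cramér–Rao inequality give a POVM with $\|F\|_2\gtrsim kd\sqrt k$.

The proof of Theorem 4 has five steps.

- **Step 1.** We bound the risk below by a Bayes risk under a clipped Gaussian prior, whose covariance $\Gamma$ is left free.
- **Step 2.** We compare the law of the outcomes with the law in which every batch draws its own state from the prior. This splits the problem into a Fisher term $\mathsf A$ and a product $\mathsf B$ of local Bayes factors. The factor $\mathsf B$ produces the term $t\varepsilon^2$ in (1).
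- **Step 3.** We bound the operator norm, trace and gradient of $F$ on $\mathcal S$.
- **Step 4.** We prove Theorem 5. The second moment of the score is encoded in a separable bipartite state. Strong subadditivity shows that this state and its partial transpose are both close to a product. Together, these two facts bound its Frobenius distance from the product.
- **Step 5.** With shared randomness, we take $\Gamma$ to be the identity. With local randomness, we choose $\Gamma$ against the protocol. The Fisher information now depends on the parameter, so this choice needs a fixed point and a Poincaré inequality.

## 5. Discussion

The local randomness problem is now solved up to constants. With shared randomness, a factor of at most $O(\log d)$ remains outside cases 1 to 3 of Theorem 1. It comes from the entropy bound (7) below, and we do not know whether it is necessary. Our lower bounds assume $\varepsilon\le\varepsilon_0$, and they concern measurements that do not depend on earlier outcomes.

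The bounds transfer to purity estimation. If $\|\rho-I/d\|_1\ge\varepsilon$, then $\operatorname{Tr}\rho^2\ge(1+\varepsilon^2)/d$. Estimating the purity to relative error $\alpha=\varepsilon^2/3$ therefore solves mixedness testing. It follows that, for small $\alpha$ and $t\le\alpha^{-2}$, the term $d^2/(\sqrt t\,\alpha)$ in the fixed-measurement bound of [20, Theorem 1.4] is necessary.

---

# Supplementary Material

## A. Proof of the lower bound, Theorem 4

If $d<15$, all three thresholds are $O(1/\varepsilon^2)$. The claim then follows from the classical two-point bound for $I/d$ against $I/d+\frac\varepsilon2\operatorname{diag}(1,-1,0,\dots,0)$. We therefore assume $d\ge15$. If $t>d^2$, parts (b) and (c) follow from (a), so in those parts we assume $t\le d^2$.

A POVM on $k$ copies has a density $M(y)\succeq0$, with $\operatorname{Tr}M(y)=1$, with respect to the finite measure $\operatorname{Tr}M(\cdot)$. The outcome density
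$$p(y\mid\rho)=\operatorname{Tr}(M(y)\rho^{\otimes k})$$
is a polynomial in $\rho$ with bounded coefficients, and is at least $(2d)^{-k}$ on $\mathcal S$. This justifies all differentiation under integrals below.

### A.1. Step 1: Reduction to a Bayes risk

Let $\mathcal K=\{x\in\mathbb H_0:\|x\|\le\frac1{2d}\}$. Convolve the Euclidean projection onto $\mathcal K$ with an even smooth probability density supported in $\{\|x\|_2\le\frac1{8d}\}$. The result $\varphi:\mathbb H_0\to\mathcal K$ is odd, $1$-Lipschitz and smooth with bounded derivatives. It is the identity on $\{\|x\|\le\frac3{8d}\}$.

Let $\Gamma$ be an operator on $\mathbb H_0$ with $0\preceq\Gamma\preceq\mathrm{Id}$, and let $\theta$ be standard Gaussian in $\mathbb H_0$. Set
$$\gamma=64\,\varepsilon d^{-3/2},\qquad x_\theta=\gamma\Gamma^{1/2}\theta,\qquad\rho_\theta=I/d+\varphi(x_\theta)\in\mathcal S .$$

**Lemma 4.** *We have $\mathbb P(\|x_\theta\|>\frac1{4d})\le2e^{-3d}$. If $\operatorname{Tr}\Gamma\ge D/2$, then $\mathbb P(\rho_\theta\notin H_1)\le1/6$.*

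*Proof.* Put $\xi=\Gamma^{1/2}\theta$. For a unit vector $v$, the variable $v^*\xi v$ is centered Gaussian with variance at most $1$. A $\frac14$-net of the unit sphere of $\mathbb C^d$ with at most $9^{2d}$ points gives
$$\mathbb P(\|\xi\|>8\sqrt d)\le2\cdot9^{2d}e^{-8d}\le2e^{-3d}.$$
Since $8\gamma\sqrt d\le\frac1{4d}$, the first claim follows.

The variable $\|\xi\|_2^2$ has mean at least $D/2$ and variance at most $2D$. Hence $\mathbb P(\|\xi\|_2^2<D/4)\le32/D$. Outside these two events, $\varphi(x_\theta)=x_\theta$ and
$$\|x_\theta\|_1\ge\gamma\frac{\|\xi\|_2^2}{\|\xi\|}\ge\frac{\gamma D}{32\sqrt d}\ge\varepsilon .$$
Finally, $32/D+2e^{-3d}\le1/6$ for $d\ge15$. ∎

Fix the batch sizes and the POVMs. Let $P_0$ be the law of the outcomes under $I/d$, and let $P_\pi$ be their law when all copies are in the same random state $\rho_\theta$. If $\operatorname{Tr}\Gamma\ge D/2$, then
$$\mathcal R\ge\tfrac56-\mathrm{TV}(P_\pi,P_0).\tag{2}$$
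For an SHR protocol we take $\Gamma=\mathrm{Id}$. Then (2) holds with the total variation distance averaged over the seed, so it suffices to bound that distance for each seed.

### A.2. Step 2: Separating the Fisher information from the local Bayes factors

Write $p_j(y\mid\theta)$ for the density of $Y_j$ under $\rho_\theta$, and $\mathcal I_j(\theta)$ for its Fisher information in $\theta$. Put
$$\bar p_j=\mathbb E\,p_j(\cdot\mid\theta),\qquad\bar{\mathcal I}_j=\mathbb E\,\mathcal I_j(\theta),\qquad v_j^2=\mathbb E\|\mathcal I_j(\theta)-\bar{\mathcal I}_j\|_2^2 .$$
Define
$$\mathsf A=\Big\|\sum_j\bar{\mathcal I}_j\Big\|_2+\sum_jv_j,\qquad\mathsf B=\prod_j\int\frac{\bar p_j(y)^2}{p_j(y\mid0)} .$$

**Lemma 5.** *We have $\mathrm{TV}(P_\pi,P_0)\le\frac12\mathsf A+\frac12\sqrt{\mathsf B-1}$. If $m=1$, the first term may be omitted.*

*Proof.* Let $\bar P$ have density $\prod_j\bar p_j$. Then $\chi^2(\bar P\|P_0)=\mathsf B-1$, so $\mathrm{TV}(\bar P,P_0)\le\frac12\sqrt{\mathsf B-1}$. If $m=1$, then $\bar P=P_\pi$.

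In general, let $\zeta_1,\dots,\zeta_m$ be independent copies of $\theta$. For $u\in[0,1]$ put
$$\theta_j=\sqrt u\,\theta+\sqrt{1-u}\,\zeta_j,\qquad q_u(y)=\mathbb E\prod_jp_j(y_j\mid\theta_j).$$
Then $q_0$ and $q_1$ are the densities of $\bar P$ and $P_\pi$.

Each $\theta_j$ is standard Gaussian, and the cross-covariances equal $u\,\mathrm{Id}$. The Gaussian interpolation formula gives
$$\partial_uq_u(y)=\mathbb E\Big[\sum_{i<j}\langle S_i,S_j\rangle\prod_lp_l(y_l\mid\theta_l)\Big],\qquad S_j=\nabla\log p_j(y_j\mid\theta_j).$$
Hence $\int|\partial_uq_u|\le\mathbb E|\sum_{i<j}\langle S_i,S_j\rangle|$, where the $Y_j\sim p_j(\cdot\mid\theta_j)$ are independent given the parameters.

Given the parameters, the $S_j$ are independent and centered. Terms belonging to different pairs are therefore orthogonal, and
$$\mathbb E\Big(\sum_{i<j}\langle S_i,S_j\rangle\Big)^2=\sum_{i<j}\mathbb E\langle\mathcal I_i(\theta_i),\mathcal I_j(\theta_j)\rangle\le\sum_{i<j}\big(\langle\bar{\mathcal I}_i,\bar{\mathcal I}_j\rangle+v_iv_j\big)\le\mathsf A^2 .$$
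Integrating over $u$ gives $\mathrm{TV}(P_\pi,\bar P)\le\mathsf A/2$. ∎

**Lemma 6.** *If $b_0:=d^4\gamma^4\sum_jt_j^2\le1$, then $\mathsf B\le e^{b_0}$.*

*Proof.* Consider one batch, of size $k$, and put $\bar\omega=\mathbb E\rho_\theta^{\otimes k}$. We have $(\operatorname{Tr}M(y)\bar\omega)^2\le\operatorname{Tr}M(y)\bar\omega^2$ and $p(y\mid0)=d^{-k}$. So the corresponding factor of $\mathsf B$ is at most
$$d^k\operatorname{Tr}\bar\omega^2=\mathbb E\big(1+d\langle\Delta,\Delta'\rangle\big)^k\le\mathbb E\,e^{kd\langle\Delta,\Delta'\rangle},$$
where $\Delta=\varphi(x_\theta)$ and $\Delta'=\varphi(x_{\theta'})$ are independent.

Given $\theta'$, the map $\theta\mapsto\langle\Delta,\Delta'\rangle$ is odd and Lipschitz with constant $\gamma\|\Delta'\|_2\le\gamma^2\|\theta'\|_2$. Put $w=k^2d^2\gamma^4\le1/2$. Gaussian concentration bounds the last display by
$$\mathbb E\,e^{w\|\theta'\|_2^2/2}=(1-w)^{-D/2}\le e^{wd^2}.$$
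Multiplying over the batches proves the lemma. ∎

### A.3. Step 3: The Fisher information of one batch

Fix $\rho\in\mathcal S$ and a POVM on $k$ copies. Define
$$\omega_y=\frac{(\rho^{1/2})^{\otimes k}M(y)(\rho^{1/2})^{\otimes k}}{p(y\mid\rho)},$$
and let $G_y$ be the sum of the $k$ one-copy marginals of the state $\omega_y$. With expectations over $y\sim p(\cdot\mid\rho)$,
$$\mathbb E\,\omega_y=\rho^{\otimes k},\qquad G_y\succeq0,\qquad\operatorname{Tr}G_y=k,\qquad\mathbb E\,G_y=k\rho .$$

Let $s_y=\nabla p/p\in\mathbb H_0$ and $H_y=\nabla^2p/p\in\mathbb H_0\otimes\mathbb H_0$, where derivatives are taken in $\rho$. Then $F=\mathbb E\,s\otimes s$. For $A\in\mathbb H_0$, put $\tilde A=\rho^{-1/2}A\rho^{-1/2}$, so that $\operatorname{Tr}\rho\tilde A=0$. The product rule gives
$$\langle s_y,A\rangle=\operatorname{Tr}\Big(\omega_y\sum_i\tilde A^{(i)}\Big),\qquad\langle H_y,A\otimes B\rangle=\operatorname{Tr}\Big(\omega_y\sum_{i\ne l}\tilde A^{(i)}\tilde B^{(l)}\Big).\tag{3}$$

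Thus $s_y=\mathcal Q(G_y)$, where $\mathcal Q(V)$ is the traceless part of $\rho^{-1/2}V\rho^{-1/2}$. The linear map $\mathcal Q$ has norm at most $2d$, and $\mathcal Q(\rho)=0$. Since $G_y\succeq0$ has trace $k$,
$$\|s_y\|\le2d\|G_y\|,\qquad\|s_y\|_2^2\le4d^2k\|G_y\|.\tag{4}$$

**Lemma 7.** *For $k\le d^2$ and $\rho\in\mathcal S$:*

- *(a) $\|F\|\le2kd$;*
- *(b) $\operatorname{Tr}F\lesssim k^{3/2}d^2$, and hence $\|F\|_2^2\lesssim k^{5/2}d^3$;*
- *(c) $\|\nabla F\|_2^2\lesssim k^{7/2}d^5$.*

*Proof.* (a) Under $\rho^{\otimes k}$, the observables $\tilde A^{(i)}$ commute and are i.i.d. and centered. Their variance is $\operatorname{Tr}(A\rho^{-1}A)\le2d\|A\|_2^2$, and $\|\tilde A\|\le2d\|A\|$. Jensen's inequality in (3) gives
$$\mathbb E\langle s,A\rangle^2\le2kd\|A\|_2^2,\qquad\mathbb E\langle s,A\rangle^4\le12k^2d^2\|A\|_2^4+8kd^3\|A\|^2\|A\|_2^2.\tag{5}$$
The first inequality is (a).

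(b) We bound $\|G\|$ by factorial moments, much as in [14]. Let $\ell=\max(\lceil\sqrt k\rceil,3)$, so that $\ell\le d$. For a unit vector $v$, the operator $N_v=\sum_i(vv^*)^{(i)}$ has nonnegative integer spectrum, and
$$\binom{N_v}{\ell}=\sum_{|J|=\ell}(vv^*)^{\otimes J}\preceq\Pi:=\sum_{|J|=\ell}\Pi_J .$$
Here $\Pi_J$ projects the copies in $J$ onto their symmetric subspace, so $\Pi$ does not depend on $v$.

Every integer $N\ge0$ satisfies $(N/\ell)^\ell\le1+\binom N\ell$. Also $v^*G_yv=\operatorname{Tr}\omega_yN_v$. Jensen's inequality and maximization over $v$ give
$$(\|G_y\|/\ell)^\ell\le1+\operatorname{Tr}\omega_y\Pi .$$
Taking expectations,
$$\mathbb E(\|G\|/\ell)^\ell\le1+\binom k\ell\binom{d+\ell-1}\ell\Big(\frac3{2d}\Big)^\ell\le1+\Big(\frac{3e^2k}{\ell^2}\Big)^\ell\le24^\ell .$$
Hence $\mathbb E\|G\|^r\lesssim k^{r/2}$ for $r=1,2,3$. Now (4) bounds $\operatorname{Tr}F=\mathbb E\|s\|_2^2$, and $\|F\|_2^2\le\|F\|\operatorname{Tr}F$ gives the second claim.

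(c) In an orthonormal basis of $\mathbb H_0$,
$$\partial_cF_{ab}=\mathbb E[H_{ac}s_b+s_aH_{bc}-s_as_bs_c].$$

Let $\Theta\in\mathbb H_0\otimes\mathbb H_0$ be symmetric. Put $\tilde\Theta=(\rho^{-1/2})^{\otimes2}\Theta(\rho^{-1/2})^{\otimes2}$. Under $\rho^{\otimes k}$, the operators $\tilde\Theta^{(i,l)}$ belonging to different unordered pairs are orthogonal, because some copy occurs in only one of them. Thus (3) gives
$$\mathbb E\langle H,\Theta\rangle^2\le2k^2\operatorname{Tr}\big(\Theta(\rho^{-1})^{\otimes2}\Theta\big)\le8k^2d^2\|\Theta\|_2^2 .$$
Since $H$ is symmetric, the Cauchy–Schwarz inequality yields $\|\mathbb E[Hs_b]\|_2^2\le8k^2d^2\,\mathbb Es_b^2$. Summing over $b$,
$$\|\mathbb E\,H\otimes s\|_2^2\lesssim k^{7/2}d^4 .$$

For the cubic term, let $s'$ be an independent copy of $s$. Then $\|\mathbb E\,s^{\otimes3}\|_2^2=\mathbb E\langle s,s'\rangle^3$. By (b), we have $\mathbb E\langle s,s'\rangle^2\lesssim k^{5/2}d^3$. By (5) with $A=s'$, together with (4),
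$$\mathbb E\langle s,s'\rangle^4\lesssim k^5d^6+k^{7/2}d^7\lesssim k^{9/2}d^7,$$
where we used $\sqrt k\le d$. The Cauchy–Schwarz inequality gives $\mathbb E|\langle s,s'\rangle|^3\lesssim k^{7/2}d^5$, which proves (c). ∎

### A.4. Step 4: Bounding the Frobenius norm

We keep the notation of Step 3. Let $g_y=G_y/k$, which is a state with mean $\rho$, and define
$$X=\mathbb E[g\otimes g]-\rho\otimes\rho .$$
Since $s=k\,\mathcal Q(g-\rho)$, we have
$$\|F\|_2\le4d^2k^2\|X\|_2.\tag{6}$$

Write $\top_1$ for transposition of the first tensor factor. Put
$$a=\frac3d\sqrt{\frac{Le^\beta}k},\qquad b=\frac{2L}{\beta kd}.$$

**Lemma 8.** *Let $Q\succeq0$ be a $d\times d$ matrix, and let $V$ be Hermitian on $\mathbb C^d\otimes\mathbb C^d$ with $V\preceq Q\otimes I$. Then*
$$\operatorname{Tr}(XV)\le b\operatorname{Tr}Q+a\|V\|_2 .$$
*The same inequality holds with $X^{\top_1}$ in place of $X$.*

*Proof.* We use an entropic monogamy argument of the kind familiar from quantum de Finetti theorems [3].

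Assume first that $Q\succ0$, and put $z=\operatorname{Tr}\rho Q$. On systems $0,1,\dots,k$, define the state
$$\Omega=z^{-1}\,\mathbb E\big[Q^{1/2}g_yQ^{1/2}\otimes\omega_y\big].$$
Its marginal on system $0$ is $\nu=z^{-1}Q^{1/2}\rho Q^{1/2}$.

Since $g_y\preceq I\preceq2d\rho$, we have $\Omega\preceq2d\,\nu\otimes\rho^{\otimes k}$. Operator monotonicity of the logarithm bounds the relative entropy:
$$\mathrm D(\Omega\,\|\,\nu\otimes\rho^{\otimes k})\le L.\tag{7}$$

Let $\mathrm S$ denote von Neumann entropy. Strong subadditivity [12] gives $\mathrm S(1\cdots k\mid0)\le\sum_i\mathrm S(i\mid0)$. Therefore
$$\mathrm D(\Omega\|\nu\otimes\rho^{\otimes k})=-\mathrm S(1\cdots k\mid0)-\sum_i\operatorname{Tr}\Omega_i\log\rho\ \ge\ \sum_i\mathrm D(\Omega_{0i}\|\nu\otimes\rho).$$
By convexity, the average $\bar\Omega=k^{-1}\sum_i\Omega_{0i}$ satisfies $\mathrm D(\bar\Omega\|\nu\otimes\rho)\le L/k$. Moreover,
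$$\bar\Omega-\nu\otimes\rho=z^{-1}(Q^{1/2}\otimes I)X(Q^{1/2}\otimes I).$$

Let $E=(Q^{-1/2}\otimes I)V(Q^{-1/2}\otimes I)$, so that $E\preceq I$. Measure $E$ and apply the Donsker–Varadhan inequality to the two outcome distributions. This gives
$$\beta\operatorname{Tr}\bar\Omega E\le L/k+\log\operatorname{Tr}\big((\nu\otimes\rho)e^{\beta E}\big).$$
Now use $\log x\le x-1$, and $e^x\le1+x+\frac12e^\beta x^2$ for $x\le\beta$. We obtain
$$\frac\beta z\operatorname{Tr}(XV)\le\frac Lk+\frac{\beta^2e^\beta}{2z}\operatorname{Tr}\big((\rho\otimes\rho)V(Q^{-1}\otimes I)V\big).$$
Since $\|\rho\|\le\frac3{2d}$, this implies
$$\operatorname{Tr}(XV)\le\frac L{\beta k}\operatorname{Tr}\rho Q+\frac{9\beta e^\beta}{8d^2}\|Q^{-1}\|\,\|V\|_2^2 .$$

For general $Q\succeq0$, apply this to $Q+qI$ with $q>0$:
$$\operatorname{Tr}(XV)\le b\operatorname{Tr}Q+\frac{Lq}{\beta k}+\frac{9\beta e^\beta}{8d^2q}\|V\|_2^2 .$$
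Minimizing over $q$ proves the claim for $X$.

For $X^{\top_1}$, repeat the argument with $g_y^\top$ and $\rho^\top$ on system $0$. This is legitimate because $g_y^\top$ is again a state and $\rho^\top\in\mathcal S$. ∎

*Proof of Theorem 5.* Let $\mathcal P=\{P\succeq0:\operatorname{Tr}_2P\preceq I\}$, a compact convex set of matrices on $\mathbb C^d\otimes\mathbb C^d$. Semidefinite duality applies, since both programs below are strictly feasible. It gives
$$\max_{P\in\mathcal P}\operatorname{Tr}(PV)=\inf\{\operatorname{Tr}Q:\ Q\succeq0,\ V\preceq Q\otimes I\}.$$

Lemma 8 thus says that $V\mapsto\operatorname{Tr}(X^{\top_1}V)$ is dominated by the support function of $b\mathcal P+\{B:\|B\|_2\le a\}$. By the separation theorem, $X^{\top_1}$ belongs to this set. So there is $P\succeq0$ with
$$\operatorname{Tr}_2P\preceq bI,\qquad\|X^{\top_1}-P\|_2\le a .$$

Put $V=P^{\top_1}$. Partial transposition preserves the Frobenius norm, so $\|X-V\|_2\le a$.

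We claim that $V\preceq bI$. This is the complete positivity of the Werner–Holevo map [21], and we verify it directly. Every unit vector can be written as $\psi=(K\otimes I)\sum_ie_i\otimes e_i$ with $\|K\|_2=1$. Then
$$(\psi\psi^*)^{\top_1}=(\bar K\otimes I)\,\mathrm{SW}\,(K^\top\otimes I)\preceq\bar KK^\top\otimes I .$$
Consequently,
$$\psi^*V\psi=\operatorname{Tr}\big(P(\psi\psi^*)^{\top_1}\big)\le\operatorname{Tr}\big(\bar KK^\top\operatorname{Tr}_2P\big)\le b .$$

We may therefore apply Lemma 8 to $X$ with this $V$ and $Q=bI$:
$$\|X\|_2^2-a\|X\|_2\le\operatorname{Tr}(XV)\le b^2d+a(\|X\|_2+a).$$
Hence $(\|X\|_2-a)^2\le2a^2+b^2d$, and $\|X\|_2\le3a+b\sqrt d$. Substituting in (6) proves the theorem. ∎

### A.5. Step 5: Choosing the prior according to the available randomness

By (2) and Lemma 5, it suffices to make $\mathsf A\le1/3$ and $\mathsf B\le10/9$. Note that $\gamma^2d\asymp\varepsilon^2/d^2$.

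**Part (a).** Given the seed, regard the whole protocol as one POVM on $n$ copies, and take $\Gamma=\mathrm{Id}$. The term $\mathsf A$ is then absent, and $b_0\asymp n^2\varepsilon^4/d^2$ is small when $c$ is small.

For the other two parts, $\sum_jt_j^2\le nt$ gives $b_0\lesssim nt\varepsilon^4/d^2\le c$. So $\mathsf B\le10/9$ for small $c$, whatever the choice of $\Gamma$, and it remains to bound $\mathsf A$.

Let $F_j$ be the Fisher information of batch $j$, and let $\varphi'$ be the Jacobian of $\varphi$. The chain rule gives
$$\mathcal I_j(\theta)=\gamma^2\Gamma^{1/2}\hat F_j(x_\theta)\Gamma^{1/2},\qquad\hat F_j(x)=\varphi'(x)^\top F_j\big(I/d+\varphi(x)\big)\varphi'(x).$$
As $\varphi'(x)$ is a contraction, the bounds on the trace and Frobenius norm of $F_j$ also hold for $\hat F_j$.

**Part (b).** Fix the seed and take $\Gamma=\mathrm{Id}$. Theorem 5 and Lemma 7(b) give $\|\mathcal I_j(\theta)\|_2\lesssim\gamma^2d\,t_j\Lambda(t)$ for every $\theta$. Hence
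$$\mathsf A\le2\sum_j\sup_\theta\|\mathcal I_j(\theta)\|_2\lesssim\frac{n\varepsilon^2\Lambda(t)}{d^2}\le c .$$

**Part (c).** Here the POVMs are fixed, so $\Gamma$ may depend on them. Define
$$\Psi(\Gamma)=\sum_j\mathbb E\,\hat F_j(\gamma\Gamma^{1/2}\theta)\succeq0 .$$
This map is continuous. By Lemma 7(b), there is a number $\kappa\asymp n\sqrt t$ such that $\operatorname{Tr}\Psi(\Gamma)\le\kappa D$ for all $\Gamma$.

The map $\Gamma\mapsto(\mathrm{Id}+\Psi(\Gamma)/\kappa)^{-1}$ sends the compact convex set $\{0\preceq\Gamma\preceq\mathrm{Id}\}$ into itself. By Brouwer's theorem it has a fixed point, which we take as $\Gamma$.

Convexity of $x\mapsto1/(1+x)$ gives $\operatorname{Tr}\Gamma\ge D/2$, so (2) applies. Also $\Gamma^{1/2}\Psi(\Gamma)\Gamma^{1/2}\preceq\kappa\,\mathrm{Id}$. Therefore
$$\Big\|\sum_j\bar{\mathcal I}_j\Big\|_2\le\gamma^2\kappa\sqrt D\lesssim\frac{n\varepsilon^2\sqrt t}{d^2}.\tag{8}$$

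It remains to bound $v_j$. Write $k=t_j$. The map $\theta\mapsto\rho_\theta$ is $\gamma$-Lipschitz. The Gaussian Poincaré inequality and Lemma 7(c) give
$$\big(\mathbb E\|F_j(\rho_\theta)-\mathbb EF_j(\rho_\theta)\|_2^2\big)^{1/2}\lesssim\gamma k^{7/4}d^{5/2}\asymp kd\cdot\varepsilon k^{3/4}.$$

The matrices $\hat F_j(x_\theta)$ and $F_j(\rho_\theta)$ coincide when $\|x_\theta\|\le\frac1{4d}$. By Lemma 7(a), both have Frobenius norm at most $2kd^2$. By Lemma 4, their $L^2$ distance is therefore $O(kd^2e^{-3d/2})=O(kd)$.

Since $\varepsilon k^{3/4}\le\frac12(\sqrt k+k\varepsilon^2)$, we conclude that
$$v_j\lesssim\gamma^2d\,t_j(\sqrt t+t\varepsilon^2).$$
Summing over $j$ and adding (8),
$$\mathsf A\lesssim\frac{n\varepsilon^2(\sqrt t+t\varepsilon^2)}{d^2}\le c .$$
Taking $c$ small enough completes the proof of Theorem 4. ∎

## B. Proofs related to the optimal testing strategies

### B.1. Procedure I

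*Proof of Lemma 1.* We have $\operatorname{Tr}(\rho^{\otimes2}h)=\|\delta\|_2^2$ and $\|h\|\le4$. The partial expectation $\operatorname{Tr}_2[(I\otimes\rho)h]$ equals $\delta$ plus a multiple of $I$.

Terms $h^{(i,l)}$ on disjoint pairs are uncorrelated. Terms sharing one copy have covariance at most $\operatorname{Tr}\rho\delta^2\le\|\delta\|_2^2$. The outcome of one batch therefore has variance at most
$$\binom k2^{-1}\big(16+2(k-2)\|\delta\|_2^2\big)\le\frac{64}{k^2}+\frac{4\|\delta\|_2^2}k .$$

The average over $n/k$ batches has mean $\|\delta\|_2^2$ and variance at most $64/(nk)+4\|\delta\|_2^2/n$. Under $H_1$, we have $\|\delta\|_2^2\ge\varepsilon^2/d$. Chebyshev's inequality gives risk at most $1/3$ once
$$n\ge C\big(d/\varepsilon^2+d^2/(k\varepsilon^4)\big)$$
for a large constant $C$. Rounding $n$ up to a multiple of $k$ costs $O(d/\varepsilon^2)$ copies. ∎

### B.2. Procedure II

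*Proof of Lemma 2.* For Hermitian $A$ and $P\succeq0$, we have $\operatorname{Tr}(APAP)\ge0$. Fact 1 therefore gives
$$\operatorname{Var}\langle A,\hat\rho\rangle\le\tfrac2k\operatorname{Tr}\rho A^2+2k^{-3/2}\|A\|_2^2 .$$
So the covariance operator $\Sigma$ of each group average satisfies $\Sigma\preceq\frac2N(\mathcal L_\rho+k^{-1/2}\mathrm{Id})$.

Put $\chi=\langle\delta,\mathcal W\delta\rangle$ and $v=\|\mathcal W^{1/2}\Sigma\mathcal W^{1/2}\|_2$. By independence of the two groups,
$$\mathbb EZ=\chi,\qquad\operatorname{Var}Z=2\langle\mathcal W\delta,\Sigma\mathcal W\delta\rangle+v^2\le2\chi v+v^2 .$$

Let $A=\operatorname{sign}\delta$. The Cauchy–Schwarz inequality gives
$$\|\delta\|_1^2=\langle A,\delta\rangle^2\le\chi\operatorname{Tr}(SA^2)\le2\chi .$$
Thus $\chi\ge\varepsilon^2/2$ under $H_1$.

We next bound $v$. We have $\mathcal W\preceq d\,\mathrm{Id}$ and $\mathcal W^{1/2}\mathcal L_\sigma\mathcal W^{1/2}\preceq\mathrm{Id}$. To treat $\mathcal L_\delta$, work in an eigenbasis of $S$, with eigenvalues $\lambda_i\ge1/d$. There $\mathcal W$ multiplies entry $(i,j)$ by $w_{ij}=2/(\lambda_i+\lambda_j)\le d$.

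If $\lambda_i\ge\lambda_j$, then $w_{il}\le2w_{ij}$. Hence $w_{il}w_{jl}\le2d\,w_{ij}$ for all $i,j,l$. The operator $\mathcal L_\delta$ is the average of left and right multiplication by $\delta$. Applying the triangle inequality on the complexified space,
$$\|\mathcal W^{1/2}\mathcal L_\delta\mathcal W^{1/2}\|_2^2\le\sum_{i,j,l}|\delta_{ij}|^2w_{il}w_{jl}\le2d^2\chi .$$
Since $\mathcal L_\rho=\mathcal L_\sigma+\mathcal L_\delta$ and $\sqrt k\le d$, we obtain
$$v\le\frac{4d^2/\sqrt k+3d\sqrt\chi}N .$$

Take $N\ge Cd^2/(\sqrt k\,\varepsilon^2)$, which implies $N\ge Cd/\varepsilon^2$. Then $v\le4\varepsilon^2/C$ under $H_0$, and $v\le13\chi/C$ under $H_1$. For large $C$, Chebyshev's inequality bounds each error probability by $1/6$.

Finally, $k\le\min(d^2,\varepsilon^{-4})\le d/\varepsilon^2$. Rounding $N$ up to a multiple of $k$ therefore does not change its order. ∎

### B.3. Proofs of the theorems in Section 2 and Theorem 3

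*Proof of Theorem 3.* Use Procedure I if $t>\varepsilon^{-4}$, and Procedure II otherwise. Both are LR protocols, and together they attain $O(r_{\rm LR})$. Since $r_{\rm SHR}\asymp\min(r_{\rm LR},d^{3/2}/\varepsilon^2)$, the better of this protocol and Procedure III attains $O(r_{\rm SHR})$. ∎

*Proof of Theorems 1 and 2.* The upper bounds are Theorem 3. The lower bound in Theorem 2 follows from Theorem 4(a) and (c).

For Theorem 1, use Theorem 4(a) and (b). The choice $\beta=1$ gives $\Lambda(t)\lesssim L(\sqrt d+\sqrt t)$. This proves the general lower bound and case 2.

In case 1, choose $\beta=\max(1,\frac a2\log d)$. Then $L/\beta$ and $tLe^\beta/d$ are bounded in terms of $a$, so $\Lambda(t)\le C_a\sqrt d$.

In case 3, $r_{\rm SHR}\asymp d/\varepsilon^2$, and Theorem 4(a) suffices. ∎
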